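\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Dcon}{\stackrel{D}{\rightarrow}}
\newcommand{\eop}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{\bf The exact mixing rate for goodness of fit tests based on the
quantile and copula spectral densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

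\begin{abstract}
Lee and Subba Rao test the fit of a time series model with the integrated
squared error of an estimator of the quantile spectral density. Their central
limit theorem assumes strong mixing coefficients $\alpha(k)=O(k^{-s})$ with
$s>2$. We show that $\alpha(k)=o(k^{-3/2})$ suffices, for every number of lags
$M\to\infty$ with $M/T\to0$. We also show that this condition is necessary.
Under any slower rate there is a time series for which no centring and scaling
of the statistic has a normal limit. The same two results are proved for the
rank based statistic, whose distribution had been left open. Here no
smoothness of the copulas in their arguments is required, and the parameters
of the model may be estimated.
\end{abstract}

\section{Introduction}

Very different nonlinear time series can have the same autocovariances, so
autocovariances are a poor means of checking a nonlinear model. Lee and Subba
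Rao (2011) use instead the covariances of the indicators $\one(X_t\le x)$,
whose Fourier transform they call the quantile spectral density. Their
statistic $\cQ_T$ is the squared distance between a lag window estimator of
this density, based on $T$ observations and $M$ lags, and its counterpart under
the model. Their main result (Theorem 3.2) states that $\cQ_T$ is
asymptotically normal under the null if the strong mixing coefficients satisfy
$\alpha(k)=O(k^{-s})$ for some $s>2$. They also define a rank based version of
$\cQ_T$, which does not require the marginal distribution to be specified, and
leave its distribution open (Remark 2.3).

Central limit theorems for statistics of this type have been obtained under
strong restrictions on the dependence. Hong (1996, 2000) works under the null
of independence, and Shao (2011) treats white noise with geometrically
decaying dependence. Xiao and Wu (2011) allow serial correlation. They require
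eight moments, the bound $\sum_kk^6\delta_8(k)<\infty$ on the physical
dependence measure, and $M=O(T^\beta)$ for some $\beta<1$. Eichler (2008)
assumes summable cumulants of all orders, and Leucht, Paparoditis, Rademacher
and Sapatinas (2022) consider linear functional processes. For rank based
spectra, Kley, Volgushev, Dette and Hallin (2016) and Birr, Kley and Volgushev
(2019) give limit theorems at fixed frequencies, and Goto et al.\ (2022) treat
the integrated spectrum. These three papers assume exponentially decaying
cumulants, and their theorems do not cover the integrated squared error. To our
knowledge the rate $s>2$ has not been improved, and the null distribution of the
rank based statistic has not been derived for dependent data.

In this paper we settle both questions. The statistics are defined in Section
\ref{sec:def}. In Section \ref{sec:null} we state the central limit theorem for
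$\cQ_T$ under $\alpha(k)=o(k^{-3/2})$. At this rate even the fourth order
cumulants need not be summable, so the proof does not go through the variance
of $\cQ_T$. We split $\cQ_T$ according to the time span of its terms, and bound
each piece by one variable controlled in $L_2$ plus another controlled in $L_1$.
Section \ref{sec:rank} deals with ranks and estimated parameters. In Section
\ref{sec:sharp} we show that the rate cannot be relaxed, not even to
$O(k^{-3/2})$. All proofs are in the Appendix.

\section{The quantile spectral density and the test statistics}\label{sec:def}

\subsection{The test statistics}

Let $\{X_t\}$ be strictly stationary with marginal distribution function $F$,
and let $\widehat F_T$ be the empirical distribution function of
$X_1,\dots,X_T$. The quantile covariance and quantile spectral density are
\[
C_r(x,y)=\cov\big(\one(X_0\le x),\one(X_r\le y)\big),\qquad
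G(x,y;\omega)=\frac1{2\pi}\sum_rC_r(x,y)e^{ir\omega}.
\]
With $\widehat Z_t(x)=\one(X_t\le x)-\widehat F_T(x)$, put
$\widehat C_r(x,y)=T^{-1}\sum_{1\le t,t+r\le T}\widehat Z_t(x)\widehat Z_{t+r}(y)$.
Given a lag window $\lambda$, write $\lambda_M(r)=\lambda(r/M)$. We work under
the null hypothesis, so that $F$ and $C_r$ are those of the model. By Parseval's
identity, the statistic of Lee and Subba Rao is
\[
\cQ_T=\frac1{4\pi^2}\sum_r\lambda_M(r)^2\iint
\big(\widehat C_r(x,y)-C_r(x,y)\big)^2dF(x)dF(y).
\]
When $F$ is continuous, let $\cC_r$ be the quantile covariance of $\{F(X_t)\}$.
Its Fourier transform is the copula spectral density. Let $\widehat\cC_r$ be
defined like $\widehat C_r$, with the normalised ranks $\widehat F_T(X_t)$ as
the data. The rank based statistic is
\[
\cQ_{T,\cC}=\frac1{4\pi^2}\sum_r\lambda_M(r)^2\int_0^1\!\!\int_0^1
\big(\widehat\cC_r(u_1,u_2)-\cC_r(u_1,u_2)\big)^2du_1du_2 .
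\]

\subsection{Motivation for the rate}

The following heuristic explains the exponent $3/2$. Suppose that a
fraction $\alpha(M)$ of the sample is occupied by about $T\alpha(M)/M$ spells of
length $M$, during which $X_t$ is large. The number of spells fluctuates by
$(T\alpha(M)/M)^{1/2}$. This moves all $M$ sample covariances in the same
direction, each by about $(M\alpha(M)/T)^{1/2}$. Hence $T\cQ_T$ contains a single
squared Gaussian term of size $M^2\alpha(M)$. The ordinary fluctuations of
$T\cQ_T$ have size $M^{1/2}$, and they dominate precisely when
$\alpha(M)=o(M^{-3/2})$.

\section{Sampling properties}

The strong mixing coefficient $\alpha(k)$ is the supremum of
$|P(A\cap B)-P(A)P(B)|$ over $A\in\sigma(X_t:t\le0)$ and
$B\in\sigma(X_t:t\ge k)$. The next assumption is in force throughout.

\begin{assumption}\label{ass}
The series $\{X_t\}$ is strictly stationary and $X_0$ is not almost surely
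constant. The window $\lambda$ is even, has bounded variation, vanishes outside
$[-1,1]$, and satisfies $\int\lambda^2>0$. The integers $M=M_T$ satisfy
$M\to\infty$ and $M/T\to0$.
\end{assumption}

\subsection{Sampling properties of $\cQ_T$ under the null hypothesis}\label{sec:null}

Define
\begin{align*}
E_T&=\frac1{2\pi T}\sum_r\Big(1-\frac{|r|}T\Big)\lambda_M(r)^2
\int_0^{2\pi}\Big(\int G(x,x;\omega)dF(x)\Big)^2d\omega,\\
V_T&=\frac2{\pi T^2}\sum_r\lambda_M(r)^4
\int_0^{2\pi}\Big(\iint|G(x,y;\omega)|^2dF(x)dF(y)\Big)^2d\omega .
\end{align*}
Since $X_0$ is not constant, $V_T$ is of exact order $M/T^2$.

\begin{theorem}\label{thm:null}
If $\alpha(k)=o(k^{-3/2})$, then
\begin{equation}\label{eq:clt}
V_T^{-1/2}(\cQ_T-E_T)\Dcon\cN(0,1).
\end{equation}
\end{theorem}

\begin{remark}
The centring of Lee and Subba Rao is $E_T$ without the factor $1-|r|/T$, a
factor which also appears in Xiao and Wu (2011). The two centrings differ by a
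term of exact order $M^2/T^2$. Thus, for the non-circular covariances used here,
the factor may be dropped if and only if $M=o(T^{2/3})$.

The proof of Lee and Subba Rao bounds the $L_q$ norm of a conditional
expectation at distance $j$ by a multiple of $\alpha(j)$, whereas Ibragimov's
inequality gives only $\alpha(j)^{1/q}$. We therefore use none of their
estimates.
\end{remark}

\subsection{Sampling properties of the rank based statistic}\label{sec:rank}

\begin{theorem}\label{thm:rank}
Suppose that $F$ is continuous and $\alpha(k)=O(k^{-3/2})$.
\begin{itemize}
\item[(i)] We have $V_T^{-1/2}(\cQ_{T,\cC}-\cQ_T)=o_p(1)$. In particular,
(\ref{eq:clt}) holds for $\cQ_{T,\cC}$ if $\alpha(k)=o(k^{-3/2})$.
\item[(ii)] Let $\cC_r(\cdot;\vartheta)$ come from a parametric model with true
parameter $\vartheta_0$. Suppose that $\hat\vartheta-\vartheta_0=O_p(T^{-1/2})$
and that, for $\vartheta$ near $\vartheta_0$,
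\[
\sup_{u_1,u_2}|\cC_r(u_1,u_2;\vartheta)-\cC_r(u_1,u_2;\vartheta_0)|
\le c_r|\vartheta-\vartheta_0|,\qquad \sum_rc_r<\infty.
\]
Then $V_T^{-1/2}(\cQ_{T,\cC}-E_T)$ changes by $o_p(1)$ when $\cQ_{T,\cC}$,
$E_T$ and $V_T$ are all computed from $\cC_r(\cdot;\hat\vartheta)$.
\end{itemize}
\end{theorem}

For continuous $F$, the constants $E_T$ and $V_T$ depend only on $\{\cC_r\}$.
When $\alpha(k)=o(k^{-3/2})$, part (ii) therefore gives a test of a composite
hypothesis, with unknown marginal distribution and standard normal critical
values.

\subsection{Necessity of the mixing rate}\label{sec:sharp}

\begin{theorem}\label{thm:sharp}
Let $\bar\alpha(k)$ be positive and nonincreasing. Suppose that $M=O(T^{2/5})$
and $\limsup_TM^{3/2}\bar\alpha(M)>0$. Then there is a strictly stationary
series, with continuous $F$ and $\alpha(k)\le\bar\alpha(k)$ for all $k\ge1$,
such that along a subsequence
\[
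V_T^{-1/2}(\cQ_T-E_T)\Dcon\cN+\gamma\,\Xi .
\]
Here $\gamma>0$, $\cN$ is standard normal, and $\Xi$ is independent of $\cN$. The
variable $\Xi$ is either $\chi^2_1$ or $(\Pi-\nu)^2/\nu$, with $\Pi$ Poisson of
mean $\nu>0$. The same limit holds for $\cQ_{T,\cC}$.
\end{theorem}

Along this subsequence the test rejects too often. By Cram\'er's decomposition
theorem the limit is not normal. By convergence of types, no other deterministic
centring and scaling gives a standard normal limit. Since
$\lfloor T^\beta\rfloor$ takes every positive integer value for $0<\beta<1$, the
three theorems have the following consequence.

\begin{corollary}
Let $\bar\alpha(k)$ be positive and nonincreasing, and let $0<\beta\le2/5$. The
following are equivalent.
\begin{itemize}
\item[(a)] $\bar\alpha(k)=o(k^{-3/2})$.
\item[(b)] (\ref{eq:clt}) holds for every series with $\alpha\le\bar\alpha$ and
every $M$ in Assumption \ref{ass}.
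\item[(c)] (\ref{eq:clt}) holds for every series with $\alpha\le\bar\alpha$ and
$M=\lfloor T^\beta\rfloor$.
\end{itemize}
The same is true for $\cQ_{T,\cC}$, among series with continuous $F$.
\end{corollary}

We do not claim that (a) is necessary for a single sequence $M$ which grows
faster than $T^{2/5}$.

\appendix
\section{Proofs}

We assume throughout that $\alpha(k)=O(k^{-3/2})$, and set $\alpha(0)=1$ and
$\alpha(s)=\alpha(\lceil s\rceil)$. Unless stated otherwise, $K$ denotes constants
that depend only on $\lambda$ and on a bound for $k^{3/2}\alpha(k)$. The symbol
$\epsilon(\cdot)$ denotes bounded functions which tend to zero if
$\alpha(k)=o(k^{-3/2})$. All bounds are uniform in the thresholds $x,y,\dots$.
We write $\|\cdot\|_q$ for the $L_q(P)$ norm, and $|\cdot|$ for any Hilbert space
norm, including those of $L_2(F)$ and $L_2(F\otimes F)$ and the Hilbert--Schmidt
norm. An unmarked integral is with respect to $dF(x)dF(y)$. Let
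$\cF_t=\sigma(X_s:s\le t)$.

We use three known results. First, if $U,U'$ are bounded Hilbert space valued
variables whose $\sigma$-fields have mixing coefficient at most $\alpha$, then
\begin{equation}\label{eq:DP}
|\Ex\langle U,U'\rangle-\langle\Ex U,\Ex U'\rangle|
\le10\alpha\|U\|_\infty\|U'\|_\infty
\end{equation}
(Dehling and Philipp, 1982). Taking for $U'$ a suitable unit vector shows that
$\Ex|\Ex(U|\cG)-\Ex U|\le10\alpha\|U\|_\infty$ when $\cG$ and $\sigma(U)$ have
coefficient at most $\alpha$. We refer to this as (\ref{eq:DP}) too. Second, for
a finite sequence $\{U_t\}$ in $L_q$, $q\ge2$, adapted to a filtration
$\{\cA_t\}$,
\begin{equation}\label{eq:DD}
\Big\|\sum_tU_t\Big\|_q^2\le2q\sum_t\sum_{j\ge0}\|U_t\,\Ex(U_{t+j}|\cA_t)\|_{q/2}
\end{equation}
(Dedecker and Doukhan, 2003, Proposition 4). They assume zero means, which can be
arranged by multiplying the whole sequence by one independent random sign. Third,
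if $F$ is continuous and $\alpha(k)=O(k^{-s})$ with $s>1$, the empirical process
converges weakly (Rio, 2000; B\"ucher, 2015), so that
\begin{equation}\label{eq:Rio}
D_T:=\sup_x|\widehat F_T(x)-F(x)|=O_p(T^{-1/2}).
\end{equation}

Let $Z_t(x)=\one(X_t\le x)-F(x)$. For $r\ge0$ define
\[
\eta_{t,r}(x,y)=Z_{t-r}(x)Z_t(y)-C_r(x,y),\qquad
\xi_r=\sum_{t=r+1}^T\eta_{t,r},\qquad \hat\xi_r=T(\widehat C_r-C_r).
\]
Put $w_0=\lambda(0)^2/2$ and $w_r=\lambda_M(r)^2$ for $r\ge1$, and let
\[
S=\sum_{r=0}^Mw_r\xi_r^2,\qquad \widehat S=\sum_{r=0}^Mw_r\hat\xi_r^2,\qquad
\Theta(x,y)=\sum_{r=0}^Mw_r(T-r)\sum_{u\in\mathbb Z}C_u(x,x)C_u(y,y).
\]
With $v=(2\pi)^3\int_0^1\lambda(u)^4du\int_0^{2\pi}|G(\cdot,\cdot;\omega)|^4d\omega$,
Parseval's identity gives
\begin{equation}\label{eq:std}
V_T^{-1/2}(\cQ_T-E_T)=\frac{1+o(1)}{T\sqrt{2vM}}\int(\widehat S-\Theta).
\end{equation}

\begin{lemma}\label{lem:basic}
\begin{itemize}
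\item[(i)] For $j,r\ge0$, $\|\Ex(\eta_{t+j,r}|\cF_t)\|_1\le K\alpha(j/2)$. For
finite $B$, $\|\sum_{t\in B}\eta_{t,r}\|_{5/2}\le K(\#B)^{1/2}$.
\item[(ii)] Write
$\cov(\eta_{t,r}(x,y),\eta_{t+j,s}(x',y'))=C_{j+r-s}(x,x')C_j(y,y')+R_{r,s,j}$.
The absolute values of the two terms, summed over $j\in\mathbb Z$, are at most
$g_{r-s}$ and $\kappa_{r,s}$ respectively, where $\sum_ig_i\le K$ and
$\sum_{0\le r,s\le m}\kappa_{r,s}^2\le\epsilon(m)m$ for $m\ge1$.
\item[(iii)] For fixed $r$, $|\hat\xi_r-\xi_r|=O_p(1)$. Moreover
$\sum_{r\le M}|\hat\xi_r-\xi_r|^2=O_p(M)$ and $\int|\widehat S-S|=o_p(T\sqrt M)$.
\end{itemize}
\end{lemma}
PROOF. (i) If $r\le j/2$, apply (\ref{eq:DP}) to $\eta_{t+j,r}$. Otherwise
condition first on $\cF_{t+j-\min(r,j)}$, apply (\ref{eq:DP}) to $Z_{t+j}(y)$, and
use $|C_r(x,y)|\le\alpha(r)$. The second bound follows from (\ref{eq:DD}), since
$\sum_j\alpha(j/2)^{4/5}<\infty$.

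(ii) Take $g_i=\sum_j\alpha(|j|)\alpha(|j+i|)$. The remainder is
$C_{j+r}(x,y')C_{j-s}(y,x')$ plus a fourth order cumulant. Let
$\rho=\max(r,s,|j|)$. Then $\max(|j+r|,|j-s|)\ge\rho/2$, and the four time points
contain a gap of length at least $\rho/3$. Factorising moments across this gap
gives $|R_{r,s,j}|\le K\alpha(\rho/3)$. So we may take
$\kappa_{r,s}=\epsilon(r\vee s)(1+r\vee s)^{-1/2}$.

(iii) With $\bar Z=T^{-1}\sum_{t=1}^TZ_t$,
\[
|\hat\xi_r-\xi_r|\le r\alpha(r)+|\bar Z|\Big(\Big|\sum_{t=1}^{T-r}Z_t\Big|
+\Big|\sum_{t=r+1}^TZ_t\Big|\Big)+T|\bar Z|^2 .
\]
Each partial sum has second moment at most $KT$, which gives the first two
claims. By (i), $\sum_{r\le M}|\xi_r|^2=O_p(TM)$. The Cauchy--Schwarz inequality
now gives $\int|\widehat S-S|=O_p(M\sqrt T)$. \eop

\subsection{Decomposition according to time span}

We write $U\in\cD(\sigma,\beta)$ if $|U|\le A+B$ for nonnegative variables with
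$\|A\|_2\le\sigma$ and $\|B\|_1\le\beta$. The next lemma takes the place of a
coupling, which strong mixing does not provide in high dimension.

\begin{lemma}\label{lem:pair}
Let $Y,Y'$ be Hilbert space valued, with mixing coefficient at most $\alpha$.
Suppose that $|Y|^2$ and $|Y'|^2$ have means at most $v_1$ and are bounded by
$v_2\ge v_1$. Let $\sigma^2=\Ex\langle Y,Y^*\rangle^2$, where $Y^*$ is a copy of
$Y'$ independent of $Y$. Then
\[
\langle Y,Y'\rangle\in\cD\big(K\sigma,\;Kv_1\sqrt\alpha\log(2v_2/v_1)+K\alpha v_2\big).
\]
\end{lemma}
PROOF. By scaling take $v_1=1$. Let $H_0=\{|Y|\le1\}$,
$H_i=\{2^{i-1}<|Y|\le2^i\}$ and $p_i=P(H_i)$, and define $H_j',p_j'$ from $Y'$.
Only indices with $2^i,2^j\le2\sqrt{v_2}$ occur. Let
$U_{ij}=\langle Y,Y'\rangle\one(H_i\cap H_j')$, and let $\sigma_{ij}^2$ be its
second moment under independence, so that $\sum\sigma_{ij}^2=\sigma^2$. Since
$\langle Y,Y'\rangle^2=\langle Y\otimes Y,Y'\otimes Y'\rangle$, (\ref{eq:DP}) gives
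\[
\Ex U_{ij}^2\le\sigma_{ij}^2+10\alpha4^{i+j}.
\]
Let $A$ be the sum of $|U_{ij}|$ over the pairs with
$\sigma_{ij}^2\ge\alpha4^{i+j}$. The supports are disjoint, so
$\Ex A^2\le11\sigma^2$. For every other pair,
\[
\Ex|U_{ij}|\le\|U_{ij}\|_2P(H_i\cap H_j')^{1/2}
\le K\sqrt\alpha\,2^{i+j}\big((p_ip_j')^{1/2}+\sqrt\alpha\big).
\]
Now $\sum4^ip_i\le5$, so $(\sum2^i\sqrt{p_i})^2\le K\log(2v_2)$, and likewise for
$p_j'$. Summing over $i,j$ completes the proof. \eop

For fixed thresholds $x_1,\dots,x_4$, $u\ge0$ and $b\le c$, put
\[
\zeta(u,b,c)=\eta_{b,u}(x_1,x_2)\,\eta_{c+u,u}(x_3,x_4).
\]
This involves the times $b-u\le b\le c\le c+u$. The two outer gaps are equal.
So a term with a long span has either a long middle gap or two long outer gaps,
and these are the two cases of the next lemma.

\begin{lemma}\label{lem:pieces}
Let $h\ge1$ be an integer and let $I,I'$ be intervals of integers.
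\begin{itemize}
\item[(a)] Suppose $\#I,\#I'\le3h$, $\min I'-\max I\ge h/2$ and $1\le m\le h$. Let
$B_u\subset I$ and $B_u'\subset I'$ have at most $\ell$ and $\ell'$ elements.
Let the functions $\varphi_u$ have supremum norm and total variation at most $K$.
Then
\[
U=\sum_{u=0}^m\sum_{b\in B_u,\,c\in B_u'}\varphi_u(c-b)\zeta(u,b,c)
\]
lies in $\cD(K\sqrt{m\ell\ell'},\epsilon(h)m\sqrt h)$, and
$|\Ex U|\le\epsilon(h)m\sqrt h$.
\item[(b)] Suppose $\#I,\#I'\le\lceil h/2\rceil$ and $|\varphi|\le K$. Then
\[
U=\sum_{h\le u<2h}\ \sum_{b\in I,\,c\in I',\,b\le c}\varphi(u,b,c)\zeta(u,b,c)
\]
lies in $\cD(Kh^{3/2},\epsilon(h)h^{3/2})$, and $|\Ex U|\le\epsilon(h)h^{3/2}$.
\end{itemize}
\end{lemma}
PROOF. Write $\alpha=\alpha(h/2)$. In both cases each term has mean at most
$K\alpha$ in absolute value, which bounds $\Ex U$.

(a) On the relevant range, $\varphi_u(c-b)=\sum_z\nu_{u,z}\one(b+z<c)$ with
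$\sum_z|\nu_{u,z}|\le K$. All the integers $b+z$ and $c$ which occur lie in one
interval whose length is a power of two and at most $Kh$. Let $D$ run over its
dyadic subintervals, with left and right halves $D^-$ and $D^+$. Then
$\one(b+z<c)=\sum_D\one(b+z\in D^-)\one(c\in D^+)$. Hence
$U=\langle Y,Y'\rangle$, where the coordinates with index $(u,z,D)$ are
\[
|\nu_{u,z}|^{1/2}\sum_{b\in B_u,\,b+z\in D^-}\eta_{b,u}
\qquad\text{and}\qquad
\mathrm{sign}(\nu_{u,z})|\nu_{u,z}|^{1/2}\sum_{c\in B_u'\cap D^+}\eta_{c+u,u}.
\]
We have $\sum_D\#D\le Kh\log(2h)$ and $\sum_D(\#D)^2\le Kh^2$. By Lemma
\ref{lem:basic}(i), Lemma \ref{lem:pair} applies with $v_1=Kmh\log(2h)$ and
$v_2=Kmh^2$. To find $\sigma^2$, return to the definition of $U$ and compute the
second factor of $\zeta$ from an independent copy of the series. Lemma
\ref{lem:basic}(ii) gives
\[
\sigma^2\le K\ell\ell'\sum_{u,u'\le m}(g_{u-u'}+\kappa_{u,u'})^2\le Km\ell\ell'.
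\]
Finally, $mh\sqrt\alpha\log^2(2h)+mh^2\alpha\le\epsilon(h)m\sqrt h$.

(b) Since $|C_u(x,y)|\le\alpha$, removing the centring from both factors of
$\zeta$ changes $U$ by at most $Kh^3\alpha$. What remains is $U'=z^\top Pz'$.
Here $z=(Z_i(x_1))_i$ and $z'=(Z_j(x_4))_j$, the indices $i=b-u$ and $j=c+u$ take
at most $2h$ values each, and $P_{ij}$ is a sum with bounded weights of
$Z_b(x_2)Z_c(x_3)$ over $b\le c$ with $b+c=i+j$. In the product of two such terms
with $b<b'$, the time $b$ is at distance at least $b'-b$ from the other three.
Therefore $\Ex P_{ij}^2\le Kh$. Thus $\Ex|P|^2\le Kh^3$, and also $|P|^2\le Kh^4$.

The covariance matrices of $z$ and $z'$ have operator norms at most $K$. Put
\[
\Delta_1=|\Ex(zz^\top|P)-\Ex zz^\top|,\qquad
\Delta_2=|\Ex(z'z'^\top|P,z)-\Ex z'z'^\top|.
\]
A gap of at least $h/2$ separates $z$ from $P$, and another separates $(z,P)$
from $z'$. So (\ref{eq:DP}) gives $\Ex\Delta_1+\Ex\Delta_2\le Kh\alpha$. With
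$f=P^\top z$ we have
\[
\Ex(|f|^2\,|\,P)\le|P|^2(K+\Delta_1),\qquad
\Ex(U'^2\,|\,P,z)\le|f|^2(K+\Delta_2).
\]
In particular $\Ex|f|^2\le K(h^3+h^5\alpha)$. We may write
$|f|=\phi_1|P|(K+\Delta_1)^{1/2}$ and $|U'|=\phi_2|f|(K+\Delta_2)^{1/2}$, where
$\phi_1$ is a function of $(P,z)$, $\Ex(\phi_1^2|P)\le1$ and
$\Ex(\phi_2^2|P,z)\le1$. Then
\[
|U'|\le K\phi_1\phi_2|P|+K\phi_1\phi_2|P|\Delta_1^{1/2}+\phi_2|f|\Delta_2^{1/2}.
\]
The first term has $L_2$ norm at most $Kh^{3/2}$. The other two have $L_1$ norms
at most $K(h^3+h^5\alpha)^{1/2}(h\alpha)^{1/2}\le\epsilon(h)h^{3/2}$. \eop

For an integer $n\ge2$, let $J_k$ be the set of integers in $((k-1)T/n,kT/n]$, and
define
\[
W^{(n)}(x,y)=2\sum_{j+2\le k\le n}\ \sum_{u=1}^Mw_u
\sum_{b\in J_j,\,b>u}\ \sum_{c\in J_k,\,c\le T-u}
\eta_{b,u}(x,y)\eta_{c+u,u}(x,y).
\]

\begin{lemma}\label{lem:scales}
We have $\Ex|S(x,y)-\Theta(x,y)|\le KT\sqrt M$. If $\alpha(k)=o(k^{-3/2})$, then
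\[
\limsup_{T\to\infty}\ \sup_{x,y}\frac{\Ex|(S-\Theta-W^{(n)})(x,y)|}{T\sqrt M}
\le Kn^{-1/4}.
\]
\end{lemma}
PROOF. Lag zero contributes $O(T)$ in $L_1$. For $r\ge1$ expand $\xi_r^2$ into the
products $\eta_{s,r}\eta_{t,r}$ with $s\le t$. If $t-s\ge r$, the product is
$\zeta(r,s,t-r)$ with thresholds $(x,y,x,y)$. If $u=t-s<r$, it equals
\[
\big(\eta_{t-r,u}(x,x)+C_u(x,x)\big)\big(\eta_{t,u}(y,y)+C_u(y,y)\big)
-C_r(x,y)(\eta_{s,r}+\eta_{t,r})-C_r(x,y)^2 .
\]
For given $(r,u)$, the terms of this expression which are linear in $\eta$ sum to
a variable of $L_2$ norm at most $K\alpha(u)\sqrt T$. Together they contribute
$O(M\sqrt T)$. The constant terms sum to
\[
\sum_{r\ge1}w_r\sum_{|u|<r}(T-r-|u|)\big(C_u(x,x)C_u(y,y)-C_r(x,y)^2\big)
=\Theta+O(T).
\]
Hence, up to $o(T\sqrt M)$ in $L_1$, $S-\Theta$ is the sum of two expressions
\begin{equation}\label{eq:W}
\sum_{u=0}^M\ \sum_{u<b\le c\le T-u}\varphi_u(c-b)\zeta(u,b,c).
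\end{equation}
The first has thresholds $(x,y,x,y)$ and $\varphi_u=2w_u\one(u\ge1)$. The second
has thresholds $(x,x,y,y)$ and $\varphi_u(i)=(2-\one(u=0))w_{u+i}\one(i\ge1)$.

For $h=1,2,4,\ldots\le T$, let $W_h$ be the part of (\ref{eq:W}) with
$h\le\max(u,c-b)<2h$, and put $m=\min(h,M)$. Cut $\{1,\dots,T\}$ into
$N\le3T/h$ consecutive intervals $I$ of $\lceil h/2\rceil$ integers (the last may
be shorter). Let $U_I$ be the part of $W_h$ with $b\in I$. Its terms with $u<h$
form a sum as in Lemma \ref{lem:pieces}(a). Its terms with $u\ge h$ occur only if
$m=h$, and form a bounded number of sums as in Lemma \ref{lem:pieces}(b). Thus
\[
U_I\in\cD(\sigma,\beta),\quad|\Ex U_I|\le\beta,\qquad
\sigma=Kh\sqrt m,\quad\beta=\epsilon(h)m\sqrt h.
\]
Let $U_I^\tau$ be $U_I$ clipped to $[-\tau,\tau]$. Then
$\Ex|U_I-U_I^\tau|\le\sigma^2/\tau+\beta$. Since $U_I$ depends only on times within
$4h$ of $I$, and $\sum\alpha(k)<\infty$, the variance of $\sum_IU_I^\tau$ is at most
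$KN\tau^2$. Taking $\tau=\sigma N^{1/4}$ gives
\begin{equation}\label{eq:Wh}
\Ex|W_h|\le KN^{3/4}\sigma+3N\beta
\le KT\sqrt M(h/T)^{1/4}+\epsilon(h)T\min(h,M)h^{-1/2}.
\end{equation}
The sum of the last term over dyadic $h$ is at most $\epsilon(M)T\sqrt M$. Summing
(\ref{eq:Wh}) over $h\le T$ proves the first claim.

For large $T$ we have $M<T/n$. Subtracting $W^{(n)}$ then leaves exactly the terms
of (\ref{eq:W}) for which $b$ and $c$ lie in the same block $J_j$ or in adjacent
blocks. These have $h\le2T/n$, so each $I$ meets at most three blocks. The
restricted $U_I$ is again a bounded number of sums covered by Lemma
\ref{lem:pieces}, and (\ref{eq:Wh}) still holds. Summing over $h\le2T/n$ proves the
second claim. \eop

\subsection{Proof of Theorem \ref{thm:null}}

In this subsection $\alpha(k)=o(k^{-3/2})$. We use Bernstein's method of separated
blocks. The number $n$ is fixed while $T\to\infty$, and the constants $K$ do not
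depend on $n$ or $k$.

Let $J_k^\circ$ consist of $p=\lfloor(1-n^{-4})T/n\rfloor$ consecutive integers in
the middle of $J_k$, and let $\cG_k=\cF_{\max J_k^\circ}$, with $\cG_0$ trivial.
In the Hilbert space $L_2(F\otimes F;\mathbb R^M)$ define
\[
Y_k=\Big(\lambda_M(r)p^{-1/2}\sum_{t\in J_k^\circ}\eta_{t,r}\Big)_{r=1}^M,
\qquad a_k=(nM)^{-1/2}\sum_{j\le k-2}Y_j .
\]
The $(j,k)$ summand of $\int W^{(n)}$ becomes $2p\langle Y_j,Y_k\rangle$ when we
restrict to $b\in J_j^\circ$ and $c+u\in J_k^\circ$. The omitted terms form two sums
as in Lemma \ref{lem:pieces}(a), with $h=\lceil T/n\rceil$, $m=M$ and
$\ell\ell'\le Kn^{-4}h^2$. The same lemma gives
$\Ex|\langle Y_j,Y_k\rangle|\le(K+o(1))\sqrt M$. As $np/T\to1-n^{-4}$, Lemma
\ref{lem:scales} yields
\begin{equation}\label{eq:red}
\limsup_T\Ex\Big|\frac1{T\sqrt M}\int(S-\Theta)
-\frac2{\sqrt n}\sum_{k=1}^n\langle a_k,Y_k\rangle\Big|\le Kn^{-1/4}.
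\end{equation}

Write $R(U)=\Ex(U\otimes U)$ and $\Sigma=R(Y_k)$. Let $\Gamma$ be the symmetric
operator with kernel
\[
\lambda_M(r)\lambda_M(s)\sum_{|j|<p}(1-|j|/p)C_{j+r-s}(x,x')C_j(y,y').
\]
By Lemma \ref{lem:basic}(ii) and Schur's test, $\Gamma$ has operator norm at most
$K$, and $|\Sigma-\Gamma|=o(\sqrt M)$. Dominated convergence and Parseval's
identity give $|\Gamma|^2/M\to v$, and so $\tr(\Gamma\Sigma)/M\to v$. In the same
way, $MR(a_k)$ has Hilbert--Schmidt norm $O(\sqrt M)$, and is within $o(\sqrt M)$,
in that norm, of an operator with operator norm at most $K$. It follows that if
$|R(U)|=O(M^{-1/2})$, then
\begin{equation}\label{eq:key}
\Ex\langle U,\Sigma U\rangle+M\,\Ex\langle U,R(a_k)U\rangle\le K\Ex|U|^2+o(1).
\end{equation}
We shall use that $0\le R\le R'$ implies $|R|\le|R'|$. Define
$\bar Y_k=Y_k\one(|Y_k|^2\le T^{5/4})$, $\chi_k=\langle a_k,\bar Y_k\rangle$ and
\[
\Delta_k=|\Ex(\bar Y_k\otimes\bar Y_k|\cG_{k-1})-R(\bar Y_k)|
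+|\Ex(\bar Y_k|\cG_{k-1})-\Ex\bar Y_k|.
\]
Lemma \ref{lem:basic}(i) and Minkowski's inequality give
$\Ex|Y_k|^{5/2}\le KM^{5/4}$. Hence $P(\bar Y_k\ne Y_k)\to0$ and
$\Ex|Y_k-\bar Y_k|^2=o(M)$. A gap of order $T$ separates $Y_k$ from $\cG_{k-1}$, so
(\ref{eq:DP}) gives $\Ex\Delta_k=O(T^{-1/4})$.

\begin{lemma}\label{lem:cond}
We have $\Ex(\chi_k|\cG_{k-1})=o_p(1)$ and
$\Ex(\chi_k^2|\cG_{k-1})=vk/n+\rho_k+o_p(1)$, where
$\limsup_T\Ex|\rho_k|\le Kn^{-1/16}$.
\end{lemma}
PROOF. We have $\Sigma-R(\bar Y_k)=R(Y_k-\bar Y_k)\le\Sigma$ and
$\Ex\bar Y_k=-\Ex(Y_k-\bar Y_k)$. By (\ref{eq:key}) with
$U=(Y_k-\bar Y_k)/\sqrt M$,
\[
\Ex\langle a_k,\Ex\bar Y_k\rangle^2
\le\Ex\langle a_k,(\Sigma-R(\bar Y_k))a_k\rangle
=M\,\Ex\langle U,R(a_k)U\rangle=o(1).
\]
Splitting $\Sigma-\Gamma$ into its positive and negative parts gives
$\Ex|\langle a_k,(\Sigma-\Gamma)a_k\rangle|\le|\Sigma-\Gamma||R(a_k)|=o(1)$. Since
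$|a_k|=O_p(1)$ and $\Delta_k=o_p(1)$, we obtain the first claim and
\[
\Ex(\chi_k^2|\cG_{k-1})=\frac1{nM}\sum_{i,j\le k-2}\langle\Gamma Y_i,Y_j\rangle+o_p(1).
\]
For $i<j$,
$\Ex(\langle\Gamma Y_i,\bar Y_j\rangle^2|\cG_{j-1})
\le(|\Sigma|+\Delta_j)|\Gamma Y_i|^2=O_p(M^{3/2})$. So the terms with $i\ne j$ are
negligible. The variables $\langle\Gamma Y_j,Y_j\rangle/M$ have means tending to $v$
and $L_{5/4}$ norms at most $K$. Clipping them at $\pm n^{1/4}$ costs $Kn^{-1/16}$
each in $L_1$. The covariances of distinct clipped variables tend to zero by
(\ref{eq:DP}), so their sum has variance at most $n^{3/2}+o(1)$. This proves the
second claim. \eop

The next lemma supplies the Lindeberg condition. Its first step is a martingale
approximation of a quadratic form, a device also used by Liu and Wu (2010) and by
Lee and Subba Rao (2011).

\begin{lemma}\label{lem:lind}
For each $\varepsilon>0$ there is a constant $K_\varepsilon$, not depending on $n$ or
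$k$, such that $|\chi_k|\one(\Delta_k\le1)\le A+B$ with $A,B\ge0$,
$\limsup_T\|A\|_{5/2}\le K_\varepsilon$ and $\limsup_T\|B\|_2\le\varepsilon$.
\end{lemma}
PROOF. {\it Step 1: we replace $a=a_k$ by a vector with a small Fourier transform.}
Fix an integer $d\ge1$ and put $Z_t^d=Z_t-\Ex(Z_t|\cF_{t-d})$. Define $a'$ like
$a$, with $\eta_{t,r}(x,y)$ replaced by $Z^d_{t-r}(x)Z^d_t(y)\one(r>M/d)$. For
$r\ge d$,
\[
\eta_{t,r}-Z^d_{t-r}(x)Z_t^d(y)
=\Ex(\eta_{t,r}|\cF_{t-d})+\Ex(Z_{t-r}(x)|\cF_{t-r-d})Z_t^d(y).
\]
Both sequences on the right have mean zero. By Lemma \ref{lem:basic}(i), the first
has covariance at most $K\alpha((j+d)/2)$ in absolute value at lag $j\ge0$. The
second has variance at most $K\alpha(d)$ and is uncorrelated at lags $j\ge d$. The
lags $r\le M/d$ contribute at most $K/d$. Hence $\Ex|a-a'|^2\le Kd^{-1/2}$ for large
$T$.

Since $\Ex(Z_t^d|\cF_{t-d})=0$, we may apply (\ref{eq:DD}) to the sum over $t$ and
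then to the sum over $r$. For all $q\ge2$ and deterministic $e\in\mathbb R^M$ this
gives
\begin{equation}\label{eq:flat}
\Big\|\sum_re_ra_r'(x,y)\Big\|_q\le Kqd\,M^{-1/2}|e|.
\end{equation}
Let $\tilde a(x,y)=a'(x,y)$ if
$\sup_\omega|\sum_r\lambda_M(r)a_r'(x,y)e^{ir\omega}|\le M^{1/20}$, and let
$\tilde a(x,y)=0$ otherwise. By Bernstein's inequality for trigonometric
polynomials, the supremum is at most twice the maximum over a grid of $KM$ points.
By (\ref{eq:flat}) with $q=40$, the second case has probability $O(1/M)$, and thus
$\Ex|a'-\tilde a|^2\to0$.

The vector $\tilde a$ also satisfies (\ref{eq:flat}). So $R(\tilde a)$ has operator
norm $O(1/M)$ and trace $O(1)$, whence $|R(\tilde a)|=O(M^{-1/2})$. Now
$R(a-\tilde a)\le2R(a)+2R(\tilde a)$, so (\ref{eq:key}) applies to $a-\tilde a$.
Conditioning on $\cG_{k-1}$,
\[
\Ex\big[\langle a-\tilde a,\bar Y_k\rangle^2\one(\Delta_k\le1)\big]
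\le\Ex\langle a-\tilde a,\Sigma(a-\tilde a)\rangle+\Ex|a-\tilde a|^2
\le Kd^{-1/2}+o(1).
\]
Choose $d$ so that $Kd^{-1/2}\le\varepsilon^2/4$. For the rest of this proof $K$ may
depend on $d$.

Since $|\langle\tilde a,\bar Y_k\rangle|\le|\langle\tilde a,Y_k\rangle|$, it remains
to decompose $\langle\tilde a,Y_k\rangle=p^{-1/2}\int\Psi$, where
\[
\Psi=\sum_{t\in J_k^\circ}\sum_rb_r\eta_{t,r}(x,y),\qquad
b_r=\lambda_M(r)\tilde a_r(x,y).
\]
By Minkowski's inequality we may fix $(x,y)$. Put $L_t=\sum_rb_rZ_{t-r}(x)$ and
$\ell=\lfloor M/(2d)\rfloor$. Cut $J_k^\circ$ into consecutive blocks
$B_i=(t_i,t_i+\ell]\cap J_k^\circ$, and let $\cA_i=\cF_{t_i-\ell}$. The vector $b$ and
the variables $L_t$, $t\in B_i$, are $\cA_i$-measurable. Then
\[
\Psi=\sum_i\big(\psi_i-\Ex(\psi_i|\cA_i)\big)+\sum_i\mu_i,\qquad
\psi_i=\sum_{t\in B_i}L_tZ_t(y),\quad
\mu_i=\sum_{t\in B_i}\sum_rb_r\Ex(\eta_{t,r}|\cA_i).
\]
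The definition of $\tilde a$ and Parseval's identity give the deterministic bounds
\begin{equation}\label{eq:det}
|b|\le M^{1/20},\qquad\sum_{t\in B_i}L_t^2\le2M^{11/10}.
\end{equation}

{\it Step 2: the sum $\sum\mu_i$ is negligible.} We have
$\mu_i=\Ex(\psi_i|\cA_i)-\#B_i\sum_rb_rC_r(x,y)$. By (\ref{eq:det}),
$|\mu_i|\le KM^{21/20}$. By (\ref{eq:DP}), (\ref{eq:flat}) and (\ref{eq:det}),
\[
\Ex|\mu_i|\le KM^{11/20}\sqrt\ell\,\alpha(\ell)+K\ell\alpha(\ell)\le KM^{1/20-1/2}.
\]
If $j\ell\ge2M$ and $t\in B_{i+j}$, the vector $(\eta_{t,r}(x,y))_{r\le M}$ has norm
at most $2\sqrt M$ and is separated from $\cA_i$ by a gap of $j\ell/2$. So by
(\ref{eq:DP}),
\[
\Ex|\Ex(\mu_{i+j}|\cA_i)|\le K\ell M^{1/20}\sqrt M\,\alpha(j\ell/2)
\le KM^{1/20}j^{-3/2}.
\]
Only boundedly many $j$ have $j\ell<2M$. Therefore
\[
\Ex\Big(\sum_i\mu_i\Big)^2
\le K\frac pM\,M^{11/10}\sum_{j\ge0}\min(M^{-1/2},j^{-3/2})
\le Kp\,M^{1/10-1/6}=o(p).
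\]

{\it Step 3: the martingale part.} Write $\psi_i=\psi_i'+\psi_i''$ according to
$L_t=L_t'+L_t''$, where $L_t'=L_t\one(|L_t|\le\tau)$. By (\ref{eq:DD}),
$\|\psi_i'\|_{5/2}\le K\tau\sqrt\ell$. By (\ref{eq:DD}), H\"older's inequality and
(\ref{eq:flat}),
\[
\|L_t\|_{5/2}^2\le K\sum_r\sum_{0\le j<r}\|b_r\|_{40}\|b_{r-j}\|_{40}\,\alpha(j)^{3/4}\le K,
\]
so $\Ex L_t''^2\le K\tau^{-1/2}$. Apply (\ref{eq:DP}) to the matrices
$(L_s''L_t'')$ and $(Z_s(y)Z_t(y))$, $s,t\in B_i$. The mean of the second has
operator norm at most $K$, so (\ref{eq:det}) gives
\[
\Ex\psi_i''^2\le K\sum_{t\in B_i}\Ex L_t''^2+KM^{11/10}\ell\alpha(\ell)
\le K\ell\big(\tau^{-1/2}+o(1)\big).
\]
The variables $\psi_i'$ and $\psi_i''$ are $\cA_{i+2}$-measurable. After subtracting
their conditional means given $\cA_i$, the terms with even $i$ are martingale
differences, and so are those with odd $i$. By (\ref{eq:DD}), the sum of the centred
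$\psi_i'$ has $L_{5/2}$ norm at most $K\tau\sqrt p$. The sum of the centred $\psi_i''$
has second moment at most $Kp(\tau^{-1/2}+o(1))$. A large choice of $\tau$ completes
the proof. \eop

\noindent{\bf PROOF of Theorem \ref{thm:null}.} Fix $s\in\mathbb R$. Lemma
\ref{lem:lind} gives
\[
\limsup_T\Ex\big[\min(\chi_k^2,|\chi_k|^3n^{-1/2})\one(\Delta_k\le1)\big]
\le K\big(K_\varepsilon^{5/2}n^{-1/4}+\varepsilon^2\big).
\]
The event $\{\Delta_k\le1\}$ belongs to $\cG_{k-1}$ and has probability tending to
one. By Lemma \ref{lem:cond} and the inequality
$|e^{iz}-1-iz+z^2/2|\le\min(z^2,|z|^3)$,
\[
\limsup_T\Ex\Big|\Ex\big(e^{is\chi_k/\sqrt n}\,|\,\cG_{k-1}\big)
-e^{-s^2vk/(2n^2)}\Big|\le\frac{\delta_n}n,
\]
where $\delta_n\to0$ does not depend on $k$. The $o_p(1)$ terms disappear because the
variable inside the modulus is bounded. Conditioning successively on
$\cG_{n-1},\cG_{n-2},\dots$ gives
\[
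\lim_{n\to\infty}\limsup_T
\Big|\Ex\exp\Big(isn^{-1/2}\sum_k\chi_k\Big)-e^{-s^2v/4}\Big|=0 .
\]
Since $P(\bar Y_k\ne Y_k)\to0$, (\ref{eq:red}) shows that
$\int(S-\Theta)/(T\sqrt M)\Dcon\cN(0,2v)$. The theorem follows from
(\ref{eq:std}) and Lemma \ref{lem:basic}(iii). \eop

\subsection{Proof of Theorem \ref{thm:rank}}

Replacing $X_t$ by $F(X_t)$ almost surely changes neither statistic, so we take $X_t$
uniform on $(0,1)$. Passing to ranks essentially replaces integration against $F$ by
integration against $\widehat F_T$. We spread $\widehat F_T$ into a nearly uniform
density by a stopping rule of Calder\'on--Zygmund type.

Fix $\delta\in(0,1)$. For a dyadic interval $I\subset(0,1]$ of length $|I|$, let
$N_I$ be the number of observations in $I$. Call $I$ irregular if
$|N_I-T|I||>\delta T|I|$. Let $\mathcal P$ be the set of maximal dyadic intervals
which have an irregular half. Every $I$ with $T|I|<1/2$ is irregular, so
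$\mathcal P$ is a finite partition of $(0,1]$. By maximality, and since $(0,1]$ is
not irregular, no member of $\mathcal P$ is irregular.

\begin{lemma}\label{lem:cz}
For fixed $\delta$, $T\sum_{I\in\mathcal P}|I|^2=O_p(1)$.
\end{lemma}
PROOF. Consider the dyadic intervals with $T|I|=k$, where $k\ge1/4$. Put
$d=\lceil\sqrt k\rceil$ and $\Lambda_I=\sum_{t=1}^TP(X_t\in I|\cF_{t-d})$. The vector
$U_t=(\one(X_t\in I)-|I|)_I$ has norm at most $2$. By (\ref{eq:DP}),
\[
\Ex\sum_I(\Lambda_I-k)^2=\Ex\Big|\sum_t\Ex(U_t|\cF_{t-d})\Big|^2
\le KT\sum_{j\ge d}\alpha(j)\le KTk^{-1/4}.
\]
Let $s$ be real. If $t$ is restricted to one residue class modulo $d$, successive
conditioning gives $\Ex\exp(sN_I-(e^s-1)\Lambda_I)\le1$. By convexity, the
unrestricted sums satisfy $\Ex\exp\{(sN_I-(e^s-1)\Lambda_I)/d\}\le1$. Taking
$s=\pm\delta/8$ and using $e^s-1\le s+s^2$, we get
\[
P\big(I\text{ is irregular},\ |\Lambda_I-k|\le\delta k/2\big)
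\le2e^{-\delta^2k/(32d)}.
\]
So the number $n_k$ of irregular intervals of this length satisfies
\[
k^2\Ex n_k/T\le K\delta^{-2}k^{-1/4}+2ke^{-\delta^2k/(32d)}.
\]
The sum of these bounds over the dyadic levels is bounded in $T$. Finally,
$T\sum_{\mathcal P}|I|^2\le4\sum_kk^2n_k/T$. \eop

\noindent{\bf PROOF of Theorem \ref{thm:rank}.} Let
$q(u)=\inf\{x:\widehat F_T(x)>u\}$ for $0<u<1$. Then $\widehat F_T(X_t)\le u$ if and
only if $X_t<q(u)$. Hence $T(\widehat\cC_r-\cC_r)=U_r+R_r$, where
\[
U_r(u_1,u_2)=\hat\xi_r(q(u_1)-,q(u_2)-),\quad
R_r(u_1,u_2)=T\big(C_r(q(u_1),q(u_2))-C_r(u_1,u_2)\big).
\]
We first prove that
\begin{equation}\label{eq:transport}
\sum_{r=0}^Mw_r|U_r|^2=\int\widehat S+o_p(T\sqrt M).
\end{equation}
Interpolate $\widehat F_T$ linearly between the endpoints of the members of
$\mathcal P$. The result has a density $f$ with $|f(x)-1|\le\delta$. Let $\tilde q$ be
its quantile function. Both $q$ and $\tilde q$ are within $D_T$ of the identity.
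Almost surely no observation is a dyadic rational, and then, for almost all $u$,
$q(u)$ and $\tilde q(u)$ lie in the interior of the same member of $\mathcal P$.

Put $k(x)=T|I|$ for $x\in I\in\mathcal P$. Lemma \ref{lem:cz} gives
$\int_0^1k=O_p(1)$ and $\max k=O_p(\sqrt T)$, so $\int_0^1k^2=O_p(\sqrt T)$. Moving one
argument of $\hat\xi_r$ within $I\in\mathcal P$ changes its value by at most
$2N_I+T|I|\le5T|I|$. Thus, with $x=\tilde q(u_1)$ and $y=\tilde q(u_2)$,
\begin{equation}\label{eq:move}
|U_r(u_1,u_2)-\hat\xi_r(x,y)|\le5\big(k(x)+k(y)\big).
\end{equation}
Let $H(x,y)=\sqrt M(k(x)+k(y))$, so that $\int H=O_p(\sqrt M)$ and
$\int H^2=O_p(M\sqrt T)$. By (\ref{eq:move}),
\[
\Big|\sum_rw_r|U_r|^2-\int\widehat S\,f(x)f(y)\Big|
\le K\int\big(\widehat S^{1/2}H+H^2\big).
\]
Lemmas \ref{lem:basic}(iii) and \ref{lem:scales} give
$\int|\widehat S-\Theta|=O_p(T\sqrt M)$. Pointwise,
$\widehat S^{1/2}\le K\sqrt{TM}+|\widehat S-\Theta|^{1/2}$. So the right side above is
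\[
O_p(M\sqrt T)+O_p\big((T\sqrt M\cdot M\sqrt T)^{1/2}\big)=o_p(T\sqrt M).
\]
Next, $|C_u(x,x)-C_u(x',x')|\le2|x-x'|$ and $\sum_u|C_u(y,y)|\le K$. Hence $\Theta$ is
Lipschitz with constant $KTM$, and (\ref{eq:Rio}) gives
\[
\Big|\int\Theta\,(f(x)f(y)-1)\Big|\le KTM\sup_u|\tilde q(u)-u|=O_p(M\sqrt T).
\]
Finally, $|\int(\widehat S-\Theta)(f(x)f(y)-1)|\le3\delta\int|\widehat S-\Theta|$. As
$\delta$ is arbitrary, (\ref{eq:transport}) follows. From (\ref{eq:move}) and Lemma
\ref{lem:basic} we also get $\sum_{r\le M}|U_r|^2=O_p(TM)$, and $|U_r|^2=O_p(T)$ for
fixed $r$.

We turn to $R_r$. Let $F_r(\cdot|s)$ be the conditional distribution function of
$X_r$ given $X_0=s$, and let $\phi_r(s)=\sup_y|F_r(y|s)-y|$. Monotonicity in $y$
implies $\phi_r(s)^2\le2\int_0^1|F_r(y|s)-y|dy$. So (\ref{eq:DP}) gives
$\int_0^1\phi_r^2\le K\alpha(r)$. Since $C_r(x,y)=\int_0^x(F_r(y|s)-y)ds$,
\[
\sup_y|C_r(q(u),y)-C_r(u,y)|\le\int_{|s-u|\le D_T}\phi_r(s)ds .
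\]
By Young's inequality the right side has $L_2(du)$ norm at most
$KD_T\alpha(r)^{1/2}$. The second argument is treated by conditioning on $X_r$. Hence
\begin{equation}\label{eq:R}
|R_r|\le c_r'A_T\quad\text{for all }r,\qquad\text{with }
\sum_rc_r'^2<\infty\text{ and }A_T=O_p(\sqrt T).
\end{equation}
Thus $\sum_r|R_r|^2=O_p(T)$, and for each fixed $r_0$,
\[
\sum_{r\le M}|U_r||R_r|\le O_p(T)
+\Big(\sum_{r>r_0}c_r'^2\Big)^{1/2}A_T\Big(\sum_{r\le M}|U_r|^2\Big)^{1/2}.
\]
Letting $r_0\to\infty$ shows that this is $o_p(T\sqrt M)$. With
(\ref{eq:transport}), this proves (i).

In (ii), $R_r$ acquires the term
$T(\cC_r(\cdot;\vartheta_0)-\cC_r(\cdot;\hat\vartheta))$, and (\ref{eq:R}) still holds
with probability tending to one. The spectral density changes uniformly by
$O_p(T^{-1/2})$. So $V_T$ changes by a factor $1+o_p(1)$, and $E_T$ changes by
$O_p(MT^{-3/2})=o_p(V_T^{1/2})$. \eop

\subsection{Proof of Theorem \ref{thm:sharp}}

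Choose $c\in(0,1/4]$ and a subsequence of sample sizes along which
$M^{3/2}\bar\alpha(M)\ge2c$ and $cTM^{-5/2}\to\nu\in(0,\infty]$. All $T$ below belong
to this subsequence. We shall select $T_1<T_2<\cdots$ such that $L_j=M_{T_j}$
satisfies $L_{j+1}\ge2L_j$.

Independently for all $j\ge1$ and $s\in\mathbb Z$, start a spell of level $j$ at time
$s$ with probability $cL_j^{-5/2}$. It covers the times $s,\dots,s+L_j-1$. Let
$\varepsilon_t$ be independent and uniform on $(0,1)$, independent of the spells, and
put
\[
X_t=\varepsilon_t+\one(t\text{ is covered by a spell}).
\]
Define $X^{(j)}$ in the same way from the levels up to $j$. These series are
stationary, have marginal densities, and are covered at a given time with probability
at most $1/2$. If we delete the spells which start at $s\le0$, then $(X_t)_{t\ge k}$
becomes independent of $(X_t)_{t\le0}$. The probability that this deletion changes
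$(X_t)_{t\ge k}$ bounds $\alpha(k)$. If $i$ is the least index with $L_i>k$, we get,
for $X$ and for each $X^{(j)}$,
\[
\alpha(k)\le\sum_{l\ge i}cL_l^{-3/2}\le2cL_i^{-3/2}
\le\min\big(\bar\alpha(k),k^{-3/2}\big).
\]

\begin{lemma}\label{lem:add}
Fix $X^0=X^{(j-1)}$. For each large $T$, form a series by adding to $X^0$ one level of
spells, of length $M$ and with probability $\theta=cM^{-5/2}$. For these series
$V_T^{-1/2}(\cQ_T-E_T)\Dcon\cN+\gamma_j\Xi$. Here $\Xi$ is as in Theorem
\ref{thm:sharp}, being $\chi^2_1$ when $\nu=\infty$, and
\[
\gamma_j=\frac{c|f|^4}{\sqrt{2v^0}}\int_0^1\lambda(u)^2(1-u)^2du,\qquad
f(x)=P(\varepsilon_0+1\le x)-F^0(x).
\]
The superscript $0$ refers to $X^0$, and $|f|$ is the norm in $L_2(F^0)$.
\end{lemma}
PROOF. The sequence $(X_t^0,\varepsilon_t)$ is $d$-dependent for a fixed $d$, on which
$K$ may now depend. Let $O_t$ indicate that a new spell covers $t$, and put
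$\rho=\Ex O_t\le M^{-3/2}$. With
$e_t(x)=\one(\varepsilon_t+1\le x)-\one(X_t^0\le x)-f(x)$, we have
\[
Z_t(x)=Z_t^0(x)+f(x)(O_t-\rho)+O_te_t(x).
\]
Let $N$ be the number of new spells starting in $\{1,\dots,T\}$. We claim that for
$d<r\le M$,
\begin{equation}\label{eq:add}
\Ex\big(\xi_r(x,y)-\xi_r^0(x,y)-f(x)f(y)(M-r)(N-T\theta)\big)^2\le KTM^{-3/2}.
\end{equation}
Expand $Z_{t-r}(x)Z_t(y)$ into nine products. One of them gives $\xi_r^0$. Seven have
the form $A_tB_t$, where $A_t$ is a function of $\{O_s\}$ with $\Ex A_t^2\le\rho$, and
$B_t$ is a product of one or two of the centred variables $Z^0,e$ at the times
$t-r,t$. The sequence $\{B_t\}$ is bounded, centred, independent of $\{A_t\}$ and
uncorrelated at lags above $d$. So each of these seven sums has second moment at most
$KT\rho$.

The last product gives $f(x)f(y)$ times the centred sum of $(O_{t-r}-\rho)(O_t-\rho)$.
Replacing the summand by $O_{t-r}O_t$ causes an error of variance at most
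$KTM\rho^3$. Next replace $O_{t-r}O_t$ by the number of new spells starting in
$(t-M,t-r]$. The difference vanishes unless at least two new spells start in
$(t-2M,t]$, and it is at most their number. So it has second moment at most
$K(M\theta)^2$. The differences are $2M$-dependent, so their sum has variance at most
$KTM^{-2}$. The resulting sum over $t$ counts each start in $\{1,\dots,T\}$ exactly
$M-r$ times and no other start, apart from at most $2M$ starting times near the ends.
These cause an error of variance at most $2M^3\theta\le KTM^{-2}$, since
$M=O(T^{2/5})$. This proves (\ref{eq:add}).

The laws $F$ and $F^0$ are within $\rho$ in total variation,
$|\Theta(x,y)-\Theta^0(x,y)|\le KTM\rho$, and $\Ex S(x,y)\le KTM$. So we may replace
$F$ and $\Theta$ by $F^0$ and $\Theta^0$ at a cost of $o_p(T)$. The lags $r\le d$
contribute $O_p(T)$. The errors in (\ref{eq:add}) have a sum of squared norms
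$o_p(T)$, so by the Cauchy--Schwarz inequality they contribute $o_p(T\sqrt M)$. For
$r,s>d$ with $|r-s|>2d$, $\xi_r^0$ and $\xi_s^0$ are uncorrelated. Hence the cross term
is
\[
(N-T\theta)\sum_{r>d}w_r(M-r)\langle\xi_r^0,f\otimes f\rangle
=O_p\big(\sqrt{T\theta}\sqrt{TM^3}\big)=O_p(TM^{1/4}).
\]
Altogether,
\[
\frac{\int(S-\Theta)}{T\sqrt M}
=\frac{\int(S^0-\Theta^0)\,dF^0dF^0}{T\sqrt M}
+\gamma_j\sqrt{2v^0}\,\frac{(N-T\theta)^2}{T\theta}+o_p(1).
\]
The first term tends to $\cN(0,2v^0)$ by the proof of Theorem \ref{thm:null}. The
binomial variable $N$ is independent of $X^0$, and $(N-T\theta)^2/(T\theta)\Dcon\Xi$.
Also $v\to v^0$, and Lemma \ref{lem:basic}(iii) holds uniformly over series with a
common mixing bound. So (\ref{eq:std}) gives the result. \eop

\noindent{\bf PROOF of Theorem \ref{thm:sharp}.} Let $\mathcal L(j,T)$ be the law of
$V_T^{-1/2}(\cQ_T-E_T)$ for $X^{(j)}$. Given $T_1,\dots,T_{j-1}$, choose $T_j$ so large
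that $L_j\ge2L_{j-1}$, $V_{T_j}>0$, and, in the L\'evy metric,
\begin{itemize}
\item[(i)] $\mathcal L(j,T_j)$ is within $2^{-j}$ of the law of $\cN+\gamma_j\Xi$;
\item[(ii)] $\mathcal L(j,T_i)$ is within $2^{-j}$ of $\mathcal L(j-1,T_i)$ for each
$i<j$.
\end{itemize}
Lemma \ref{lem:add} makes (i) possible. For (ii), note that as $L_j\to\infty$ the law
of a sample of fixed size converges in total variation, and the quantile covariances
converge uniformly under a summable bound. For the same reason, $\mathcal L(j,T_i)$
converges to the corresponding law for $X$ as $j\to\infty$. The latter is therefore
within $2^{1-i}$ of the law of $\cN+\gamma_i\Xi$.

The constants $\gamma_j$ converge to the constant $\gamma$ given by the same formula
for $X$. On $[0,1]$ we have $f=-F$, and $F(1)\ge1/2$, so $\gamma>0$. This proves the
claim for $\cQ_T$ along $\{T_j\}$. Theorem \ref{thm:rank}(i) transfers it to
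$\cQ_{T,\cC}$. \eop

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Birr, S., Kley, T., \& Volgushev, S. (2019). Model assessment for time series
dynamics using copula spectral densities: a graphical tool. {\it J. Multivariate
Anal.} arXiv:1804.01440.
\item B\"ucher, A. (2015). A note on weak convergence of the sequential multivariate
empirical process under strong mixing. {\it J. Theoret. Probab.} arXiv:1304.5113.
\item Dedecker, J., \& Doukhan, P. (2003). A new covariance inequality and
applications. {\it Stochastic Process. Appl.}, 106, 63--80.
\item Dehling, H., \& Philipp, W. (1982). Almost sure invariance principles for weakly
dependent vector-valued random variables. {\it Ann. Probab.}, 10, 689--701.
\item Eichler, M. (2008). Testing nonparametric and semiparametric hypotheses in vector
stationary processes. {\it J. Multivariate Anal.}, 99, 968--1009.
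\item Goto, Y., Kley, T., Van Hecke, R., Volgushev, S., Dette, H., \& Hallin, M.
(2022). The integrated copula spectrum. {\it Ann. Statist.} arXiv:2112.07077.
\item Hong, Y. (1996). Consistent testing for serial correlation of unknown form.
{\it Econometrica}, 64, 837--864.
\item Hong, Y. (2000). Generalized spectral tests for serial dependence. {\it J. Roy.
Statist. Soc. B}, 62, 557--574.
\item Kley, T., Volgushev, S., Dette, H., \& Hallin, M. (2016). Quantile spectral
processes: asymptotic analysis and inference. {\it Bernoulli}, 22, 1770--1807.
\item Lee, J., \& Subba Rao, S. (2011). The quantile spectral density and comparison
based tests for nonlinear time series. arXiv:1112.2759.
\item Leucht, A., Paparoditis, E., Rademacher, D., \& Sapatinas, T. (2022). Testing
equality of spectral density operators for functional processes. {\it J. Multivariate
Anal.} arXiv:2004.03412.
\item Liu, W., \& Wu, W. B. (2010). Asymptotics of spectral density estimates.
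{\it Econometric Theory}, 26, 1218--1245.
\item Rio, E. (2000). {\it Th\'eorie asymptotique des processus al\'eatoires faiblement
d\'ependants}. Springer.
\item Shao, X. (2011). Testing for white noise under unknown dependence and its
applications to diagnostic checking for time series models. {\it Econometric Theory},
27, 312--343.
\item Xiao, H., \& Wu, W. B. (2011). Asymptotic inference of autocovariances of
stationary processes. arXiv:1105.3423.
\end{list}

\end{document}
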